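\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Forces between kinks with power-law tails: a proof and the subleading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric kink--antikink and kink--kink pairs with overlapping power-law tails in the $(1+1)$-dimensional $\vp^{2n+4}$ models, $n\ge2$. The force in such pairs is known at leading order from an adiabatic ansatz. We prove from the field equation that a well-prepared pair with half-separation $A$ and small velocity $v$ obeys Newton's law, with an explicit force and a relative error $O(v^2+A^{-(n+1)/(n-1)})$. The bound holds throughout the approach, however large the initial separation. It is accurate enough to fix subleading terms of the force, which we obtain in closed form. We also prove that slow kink--kink collisions are almost elastic.
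\end{abstract}

\section{Introduction}

Scalar field models with high-order polynomial potentials can have a massless vacuum. A kink approaches such a vacuum as a power of the distance \cite{lohe,khare}. Its tail solves a nonlinear equation, so two overlapping tails cannot be added.

In the $\vp^8$ model, Radomskiy {\it et al.} \cite{source} estimated that the kink--antikink force decays as the inverse fourth power of the separation (see also \cite{gonzalez}), but their two methods gave very different prefactors. The sum of two kinks was later shown to be an unsuitable ansatz \cite{long}. Manton \cite{manton} obtained the accepted prefactors from a modified Bogomolny equation for an accelerating kink. Christov {\it et al.} \cite{prl} extended this to the $\vp^{2n+4}$ models; their simulations differ from the formula by up to $23\%$. Related calculations are in \cite{dorn,campos,belen,aziz}, and corrections to the leading term were examined numerically in \cite{dorn,campos}. These calculations do not bound the difference between the ansatz and a solution of the time-dependent field equation.

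Rigorous results on kink pairs are available when the vacua are massive \cite{jkl,jl,moutinho}. For massless vacua, a leading-order law of motion has been proved for the dissipative reaction--diffusion equation \cite{bs}. We know of no such theorem for the wave equation, where radiation is trapped between the kinks and presses on them.

Here we prove the force law for the wave equation and go beyond its leading order. The main step is to show that the pressure of the trapped radiation lies, up to small errors, between zero and its energy divided by the width of the gap. As the kinks approach, this energy therefore grows more slowly than their interaction energy. We borrow the deformed kink profile from \cite{manton}, and the idea of a localized, corrected momentum from \cite{jkl}.

\section{The $(1+1)$-dimensional $\vp^{2n+4}$ models and their deformed kinks}

Fix an integer $n\ge2$ and consider
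\begin{equation}\label{eq:eom}
\vp_{tt}-\vp_{xx}+V'(\vp)=0,\qquad V=\tfrac12W'^2,\qquad W'(\vp)=\vp^n(1-\vp^2),\qquad W(0)=0 .
\end{equation}
The kink joining $0$ to $1$ has mass $M=W(1)=2/[(n+1)(n+3)]$. Put
\[
\alpha=\frac1{n-1},\qquad \beta=1+2\alpha,\qquad w(\vp)=1-\frac{W(\vp)}M .
\]
A symmetric kink--kink pair is an odd field ($\sigma=+1$), and a symmetric kink--antikink pair is an even field ($\sigma=-1$). We thus work on $x>0$, with $(\vp-1,\vp_t)\in H^1\times L^2$, and $\vp(t,0)=0$ if $\sigma=+1$. By the standard energy theory, solutions are global and are limits of smooth solutions, which justifies the differential identities below. The conserved energy, the momentum and the position of the right kink are
\begin{equation}\label{eq:EPA}
E=\int\left(\tfrac12\vp_t^2+\tfrac12\vp_x^2+V\right),\qquad \Pi=-\int\vp_t\vp_x,\qquad A=\int w(\vp).
\end{equation}
Unmarked integrals and the $L^2$ norm $\|\cdot\|$ are over $x>0$. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$.

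For small $p$ of sign $\sigma$, let $\Phi$ be the increasing solution of Manton's equation
\begin{equation}\label{eq:profile}
\Phi_x^2=G(\Phi,p):=W'(\Phi)^2+2p\,w(\Phi),\qquad \Phi_{xx}=V'(\Phi)+p\,w'(\Phi),\qquad \Phi(\infty)=1,
\end{equation}
with $\Phi(0)=0$ if $\sigma=+1$ and $\Phi_x(0)=0$ if $\sigma=-1$. Put $s=|2p|^{1/(2n)}$, define $a$ by $\Phi(a)=\frac12$, and let $H_p(z)=\Phi(a+z)$. The static kink $H_0$ with $H_0(0)=\frac12$ has its centre of energy at $z_0=\int_{\mathbb R}(w(H_0)-1_{z<0})\,dz$. The position of $\Phi$ is
\begin{equation}\label{eq:quad}
A=\int_{\Phi(0)}^1\frac{w(\vp)\,d\vp}{\sqrt{G(\vp,p)}} .
\end{equation}
The tails of these profiles behave as follows.

\begin{lemma}\label{l:profile}
For small $s$, both $a$ and $A$ are decreasing functions of $s$. Moreover:

(i) $s\simeq a^{-\alpha}$, $|p|\simeq a^{-\beta-1}$, $|d^kp/da^k|\lesssim|p|a^{-k}$ for $k=1,2$, $A=a+z_0+O(a^{-2\alpha})$, and $dA/da=1+O(a^{-\beta})$.

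(ii) For $j+k\le2$,
\begin{align*}
|\partial_z^j\partial_p^kH_p|&\lesssim(1+|z|)^{-\alpha-j+k(\beta+1)},& |H_p'-W'(H_p)|&\lesssim|p|(1+|z|)^{1+\alpha}&&(-a\le z\le0),\\
|\partial_z^j\partial_p^k(1-H_p)|&\lesssim e^{-3z/2},& |H_p'-W'(H_p)|&\lesssim|p|e^{-3z/2}&&(z\ge0).
\end{align*}

(iii) For fixed $\theta>0$, $-a\,\partial_a\Phi=x\Phi_x+\alpha\Phi+o(a^{-\alpha})$ uniformly on $0\le x\le(1-\theta)a$.
\end{lemma}

\begin{pf}
Write $\Phi(x)=sf(X,s)$ with $X=s^{n-1}x$. Then $f_X^2=\mathcal G(f,s):=f^{2n}(1-s^2f^2)^2+\sigma w(sf)$ and $f_{XX}=\frac12\mathcal G_f$. The value $f(0,s)$ is either $0$ or the simple zero of $\mathcal G$ near $1$. Hence $f$ is smooth up to $s=0$ on compact subsets of $0\le X<J_0$, where $J_0$ is the point at which $f(\cdot,0)$ blows up. The point $X_2(s)$ where $f=2$ is also smooth. For $2s\le\vp<1$ we have $G\simeq W'^2$.

(i) Consider
\[
\ell(s):=s^{n-1}a=X_2(s)+\int_2^{1/(2s)}\mathcal G^{-1/2}df .
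\]
Applying $s\partial_s$ once or twice gives integrands $O((sf)^2f^{-n})$ and boundary terms $O(s^{n-1})$. By dominated convergence, $\ell\to J_0$ and $(s\partial_s)^k\ell\to0$ for $k=1,2$. This proves the claims about $s$ and $p$, and shows that $a\partial_a=(-\alpha+o(1))s\partial_s$. Next,
\[
A-a=\int_{1/2}^1wG^{-1/2}d\vp-\frac1M\int_{\Phi(0)}^{1/2}WG^{-1/2}d\vp .
\]
The first integral is smooth in $p$. The part $\vp<2s$ of the second is $s^2$ times a smooth function of $s$. Applied to the remaining part, $s\partial_s$ gives $O(s^2+|p|\int_{2s}^{1/2}\vp^{1-2n}d\vp)=O(s^2)$. So $A-a\to z_0$ and $s\partial_s(A-a)=O(s^2)$, which completes (i).

(ii) Where $H_p\le2s$, we have $|z|\simeq a$ and $H_p=sf(s^{n-1}z+\ell(s),s)$. Each $\partial_z$ costs a factor $a^{-1}$ and each $\partial_p$ a factor $|p|^{-1}$. Both $H_p'$ and $W'(H_p)$ are $O(s^n)=O(|p|a^{1+\alpha})$.

Elsewhere we invert $z(\vp,p)=\int_{1/2}^\vp G^{-1/2}$. For $2s\le\vp\le\frac12$ we have $1+|z|\simeq\vp^{1-n}$, $z_\vp\simeq\vp^{-n}$ and $|\partial_\vp^j\partial_p^kz|\lesssim\vp^{1-n-j-2nk}$. Implicit differentiation gives $|\partial_z^j\partial_p^kH_p|\lesssim\vp^{1+j(n-1)-2nk}$, as claimed. For $\vp\ge\frac12$, $\sqrt G=(1-\vp)Q(\vp,p)$ with $Q$ smooth and positive and $Q(1,0)=2$. So $z+\ln(1-\vp)/Q(1,p)$ is smooth, and $1-H_p$ and its derivatives are $O((1+z)^2e^{-Q(1,p)z})$. In both ranges, $|H_p'-W'|\le2|p|w/W'$ gives the remaining bounds.

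(iii) On this interval $X$ stays in a compact subset of $[0,J_0)$, so $s\partial_s\Phi=\Phi+(n-1)x\Phi_x+O(s^2)$.
\end{pf}

\section{Long-range interaction of a symmetric pair}

Inverting \eqref{eq:quad} defines a function $p=F(A)$ and a family of profiles $\Phi(x;A)$. Our aim is to show that $F$ is the force on the right kink, so that $F>0$ means repulsion. Put
\[
U(A)=\int_A^\infty F,\qquad \ve=A^{-\beta/2},\qquad \|g\|_A^2=\int\left(g_x^2+\frac{g^2}{(1+(A-x)_+)^2}\right).
\]
Then $\sigma U\simeq\ve^2$ and $\sigma F\simeq\ve^2/A$. We measure the force by the rate of change of a smoothed version $P$ of the momentum $\Pi$, defined in \eqref{eq:P}. The velocity is $v=P/\sqrt{M^2+P^2}$. The Lorentz factors of $v,v_0,v_\infty$ are denoted by $\gamma,\gamma_0,\gamma_\infty$.

\begin{theorem}\label{t:main}
Fix $n\ge2$ and $0<\kappa<\alpha$. There are $c,C>0$ with the following property. Let $A_0\ge2/c$, $-c\le v_0\le0$, $0\le\lambda\le c$ and $\Psi_0(x)=\Phi(\gamma_0x;\gamma_0A_0)$. Let $\vp$ be any solution of \eqref{eq:eom} of the given parity with
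\begin{equation}\label{eq:data}
\|\vp(0)-\Psi_0\|_{A_0}+\|\vp_t(0)+v_0\Psi_0'\|\le\lambda A_0^{-\beta/2}.
\end{equation}
Put $\mu(t)=\lambda^2+v^2+A^{-\beta}$. Then
\begin{gather}
|\dot P-F(A)|\le C\mu|F(A)|,\qquad |\dot A-v|\le C\mu\ve,\qquad \big|\sqrt{M^2+P^2}+U(A)-E\big|\le C\mu\ve^2,\label{eq:newton}\\
|P-\Pi|\le C\mu^{1/2}\ve^2,\qquad \sup_{|z|\le1}|\vp(t,A+z)-H_0(z_0+z)|\le C(\mu+A^{-2\alpha})\label{eq:meaning}
\end{gather}
hold on the following time intervals.

(a) Kink--antikink: until $A$ first equals $1/c$, which happens in finite time.

(b) Kink--kink: until the first time $t_c<\infty$ at which $P\ge0$. Afterwards they hold with $\mu$ replaced by $\mu(0)(A/A(t_c))^{\beta+\kappa}$, until the finite time $t_1$ at which this quantity reaches a fixed small constant. Define $v_\infty>0$ by $M\gamma_\infty=E$. For all $t\ge t_1$,
\begin{equation}\label{eq:elastic}
v_\infty|\dot A-v_\infty|+\|\vp_t+v_\infty\vp_x\|^2+\|\vp_x/\gamma_\infty-W'(\vp)\|^2\le Cv_\infty^2\,\mu(0)^{1-\kappa}.
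\end{equation}
\end{theorem}

We call the data well prepared if $\lambda\lesssim|v_0|+A_0^{-\beta/2}$. The proof shows that $\mu\simeq v^2+A^{-\beta}$ in this case, and that $\mu(0)\simeq v_\infty^2$ in (b). Two kinks then leave with speed $v_\infty(1+O(v_\infty^{2-2\kappa}))$, where $v_\infty$ is the speed of a perfectly elastic collision. The proof occupies the next three subsections.

\subsection{Collective coordinates and the energy}

Fix a small $\eta>0$. Choose $\theta\in(0,\eta)$ and a smooth $m:\mathbb R\to[0,1]$ with $m=0$ on $(-\infty,\theta]$, $m=1$ on $[\eta,\infty)$ and $|y\,m'(y)|\le\eta$. Given a field, take $A$ from \eqref{eq:EPA}, and let $\Phi$, $a$ and $p$ belong to the profile with this $A$. With $y=1-x/a$ and $m=m(y)$, define
\begin{equation}\label{eq:P}
\chi=1-ym,\quad Z=-\partial_a\Phi,\quad \zeta=Z-\chi\Phi_x,\quad N=\chi\vp_x+\zeta,\quad P=-\int\vp_tN .
\end{equation}
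Note that $\chi(0)=0$, and that $\chi=1$ outside $\Omega=[0,(1-\theta)a]$. We use the weights
\[
\omega=\frac1{1+(a-x)_+},\qquad \tau=\omega^{1+\alpha}e^{-(x-a)_+},\qquad q=|p|\,\omega^{-1-\alpha}e^{-(x-a)_+}.
\]
Here $\tau$ bounds the slope of the kink and $q$ bounds its deformation. We have $q\lesssim\tau$ everywhere, $\tau\lesssim q$ on $\Omega$, $\|g\|_A\simeq\|g_x\|+\|\omega g\|$, and
\begin{equation}\label{eq:weights}
\|\tau\|\lesssim1,\quad\|\tau/\omega\|\lesssim a^{1/2},\quad\|q\|+a\|\omega q\|\lesssim\ve,\quad\int\tau q\lesssim\ve^2,\quad\int\omega\tau q\lesssim\frac{\ve^2\ln a}a .
\end{equation}
Since $\zeta=ym\Phi_x-Y$ with $Y=p_a\,\partial_pH_p(x-a)$, Lemma \ref{l:profile} gives
\begin{equation}\label{eq:zeta}
|\zeta|\lesssim q,\qquad \omega|\zeta|+|\zeta_x|+|\zeta_a|\lesssim q/a,\qquad |\chi_x|+|\chi_a|\lesssim 1_\Omega/a .
\end{equation}

We compare $\vp$ with the Lorentz-contracted profiles
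\[
\Psi(x)=\Phi(\gamma x;\gamma B)=H_{F(\gamma B)}\big(\gamma x-a(\gamma B)\big),\qquad \Delta:=|B-A|<1 .
\]
They satisfy $\int w(\Psi)=B$. By Lemma \ref{l:profile}(i), $a(\gamma B)=\gamma a+O(1)$ and $Ba'(\gamma B)=a+O(1)$. Part (ii) then gives $|\Psi|\lesssim\omega^\alpha$, $-\partial_B\Psi(a)\simeq1$, and
\begin{equation}\label{eq:Psi}
\begin{gathered}
|\Psi_x|+|W'(\Psi)|\lesssim\tau,\qquad|\Psi_x-\gamma W'(\Psi)|\lesssim q,\\
\omega|\Psi_\gamma|+|\Psi_{x\gamma}|\lesssim\tau,\qquad \omega|\Psi_B|+|\Psi_{xB}|\lesssim\omega\tau .
\end{gathered}
\end{equation}
In particular, $d=\Psi-\Phi$ obeys
\begin{equation}\label{eq:d}
|d_x|+\omega|d|\lesssim(v^2+\Delta\omega)\tau .
\end{equation}
We fix $B$ by $\Psi(a)=\vp(a)$, which has at most one solution, and put
\[
g=\vp-\Psi,\qquad h=\vp_t+vN,\qquad r^2=\|g\|_A^2+\|h\|^2,\qquad u^2=v^2+\ve^2 .
\]
A state is called \emph{admissible} if $B$ exists and $A>1/\delta$, $|v|<\delta$, $r<\delta\ve$. Here $\delta$ is small depending on $\eta$, and $o(1)$ refers to $\delta\to0$.

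The Sobolev inequality on $[x,x+1/(2\omega)]$ gives $g^2\lesssim r^2/\omega$, so $g=o(\omega^\alpha)$ for admissible states. At arguments of size $O(\omega^\alpha)$ we have
\begin{equation}\label{eq:V}
|W''|\lesssim\omega,\qquad|V''|\lesssim\omega^2,\qquad|V'''|\lesssim\omega^{2-\alpha},\qquad|V''''|\lesssim\omega^{2-2\alpha}.
\end{equation}
Therefore
\begin{equation}\label{eq:Delta}
\Delta=\Big|\int\big(w(\Psi+g)-w(\Psi)\big)\Big|\lesssim\int(\tau|g|+\omega g^2)\lesssim a^{1/2}r+ar^2\lesssim a^{1/2}r=o(1).
\end{equation}
Thus $d=o(\omega^\alpha)$ as well.

The letter $R$ will denote any quantity with $|R|\le C_0\eta r^2+Cu^2\ve^2$, where $C_0$ does not depend on $\eta$. Other constants may depend on $\eta$. Terms $o(r^2)$ are of this type, and so are terms $O(u\ve r)$, by Young's inequality. Finally, let
\[
D=E-M\gamma-U(A),\qquad \mathcal E=\tfrac12\big(h^2+g_x^2+V''(\Phi)g^2\big).
\]

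\begin{lemma}\label{l:energy}
For admissible states, $\int\mathcal E\simeq r^2$ with constants independent of $\eta$, and $0\le\int m\mathcal E\le\int\mathcal E$. Moreover,
\[
D=\int\mathcal E+R,\qquad|\dot A-v|\lesssim u(r+\ve^2),\qquad|P-\Pi|\lesssim\ve r+|v|\ve^2 .
\]
\end{lemma}

\begin{pf}
The function $\vp^{2-2n}V''(\vp)$ decreases on $(0,\frac12]$ to the value $(18n^2-33n-2)/16>0$. Hence $V''(\Phi)\ge0$ on $[0,a]$. Since $g(a)=0$, Hardy's inequality gives $\int_0^a\omega^2g^2\le4\int_0^ag_x^2$.

On $z>0$, the Dirichlet operator $-\partial_z^2+V''(H_0)$ has essential spectrum $[4,\infty)$ and quadratic form $\int H_0'^2[(g/H_0')']^2dz$. Its kernel is trivial because $H_0'(0)\ne0$. So it is coercive on $H^1_0$, and remains so with $H_p=H_0+O(p)$ in place of $H_0$. As $m=0$ for $x\ge a$, the first two claims follow.

By \eqref{eq:zeta} and \eqref{eq:Psi},
\begin{equation}\label{eq:N}
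|N-\vp_x|\lesssim q+1_\Omega|g_x|,\qquad|N-\gamma W'(\vp)|\lesssim q+|g_x|+\omega|g|,\qquad|\vp_t-h|\lesssim|v|(\tau+|g_x|).
\end{equation}
Since $M\dot A=-\int W'(\vp)\vp_t$ and $P=M\gamma v$, we have $M\gamma(\dot A-v)=\int\vp_t(N-\gamma W'(\vp))$. Also $\Pi-P=\int\vp_t(N-\vp_x)$. The last two claims now follow from \eqref{eq:weights}, as does $\|N\|^2=\|\vp_x\|^2+O(\ve^2)$.

Let $\mathcal V_\gamma[\vp]=\int(\frac12\gamma^{-2}\vp_x^2+V)$. By \eqref{eq:profile}, $\partial_A\mathcal V_1[\Phi]=-p\,\partial_A\int w(\Phi)=-F(A)$. In addition, $\mathcal V_1[\Phi]=M-W(\Phi(0))+\frac12\|\Phi_x-W'(\Phi)\|^2\to M$ as $A\to\infty$. Hence $\mathcal V_1[\Phi]=M+U(A)$, and
\[
\mathcal V_\gamma[\Psi]=\gamma^{-1}\big(M+U(\gamma B)\big)=M/\gamma+U(A)+O(v^2\ve^2+|p|\Delta).
\]
The error is of type $R$ by \eqref{eq:Delta}. Completing the square in $\vp_t$ gives
\[
E-vP=\tfrac12\|h\|^2-\tfrac12v^2\|N\|^2+\mathcal V_1[\vp]=\tfrac12\|h\|^2+\mathcal V_\gamma[\Psi+g]+O(v^2\ve^2).
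\]
The term of $\mathcal V_\gamma[\Psi+g]$ linear in $g$ is $-F(\gamma B)\int w'(\Psi)g=O(|p|a^{1/2}r)=R$. By \eqref{eq:V}, the higher terms equal $\frac12\int(g_x^2+V''(\Phi)g^2)+o(r^2)$. Since $vP+M/\gamma=M\gamma$, we obtain $D=\int\mathcal E+R$.
\end{pf}

\subsection{Manton's method with an error bound}

The next lemma says that the force is $F(A)$ plus the pressure of the radiation in the gap.

\begin{lemma}\label{l:force}
For admissible states, $a\,(\dot P-F(A))=\int m\mathcal E+R$.
\end{lemma}

\begin{pf}
The field equation implies $\partial_t(\vp_t\vp_x)=\partial_x(\frac12\vp_t^2+\frac12\vp_x^2-V)$, and so
\begin{gather}
\dot P=\tfrac12\int\chi_x\vp_t^2-\dot a\int\vp_t(\chi_a\vp_x+\zeta_a)+S[\vp],\label{eq:Pdot}\\
S[\vp]=\int\Big(\chi_x\big(\tfrac12\vp_x^2-V(\vp)\big)+\vp_x\zeta_x+V'(\vp)\zeta\Big).\nonumber
\end{gather}
Here and below the boundary terms vanish, because $\chi(0)=0$ and $Z$ obeys the same boundary condition as $\Phi$. Lemma \ref{l:energy} gives $|\dot a|\lesssim u$. By \eqref{eq:weights}, \eqref{eq:zeta} and \eqref{eq:N}, $a$ times the first two terms of \eqref{eq:Pdot} equals
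\begin{equation}\label{eq:kin}
\tfrac12\int a\chi_xh^2+O(u\ve r+u^2\ve^2).
\end{equation}
It remains to expand $S[\Phi+d+g]$ about $\Phi$.

\emph{Order zero.} By \eqref{eq:profile},
\[
S[\Phi]=p\int\big(\chi_xw(\Phi)-w'(\Phi)\zeta\big)=-p\int w'(\Phi)Z=p\,\frac{dA}{da}=F(A)+O(\ve^4/a).
\]

\emph{Order one.} The linear part is $S'g=\int[\chi_x(\Phi_xg_x-V'g)+\zeta_xg_x+V''\zeta g]$, with all coefficients evaluated at $\Phi$. For $d$, a direct estimate using \eqref{eq:zeta} and \eqref{eq:d} gives
\[
a|S'd|\lesssim\int q\,(|d_x|+\omega|d|)\lesssim v^2\ve^2+\Delta\ve^2a^{-1}\ln a ,
\]
which is of type $R$. For $g$ there is a cancellation. Insert $\zeta=Z-\chi\Phi_x$, and use \eqref{eq:profile} together with its $a$-derivative, $-Z_{xx}+V''Z=p_aw'-pw''Z$. This gives
\[
S'g=\int\big(Z_xg_x+V''Zg-(\chi V'g)_x-p\chi w'g_x\big)=\int\big(p_aw'+p\chi_xw'-pw''\zeta\big)g .
\]
Hence $a|S'g|\lesssim|p|\int\tau|g|\lesssim\ve^2r$, again of type $R$.

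\emph{Remainder.} With $k=d+g$, and suitable $\vp_1,\vp_2$ between $\Phi$ and $\vp$, it equals
\[
\tfrac12\int\big(\chi_xk_x^2-\chi_xV''(\vp_1)k^2+V'''(\vp_2)\zeta k^2\big).
\]
We have $a|\chi_x|\lesssim q/\tau$ and $a|V'''\zeta|\lesssim\omega^2q/\tau$. So $a$ times the terms containing $d$ is at most
\[
C\int(v^2+\Delta\omega)\,q\,\big(\tau+|g_x|+\omega|g|\big),
\]
which is of type $R$ by \eqref{eq:weights} and \eqref{eq:Delta}. In the other terms, \eqref{eq:V} lets us replace $\vp_1$ and $\vp_2$ by $\Phi$ at a cost $o(r^2)$. Adding \eqref{eq:kin}, we find
\begin{equation}\label{eq:form}
a(\dot P-F)=\tfrac12\int\Big(a\chi_x\big(h^2+g_x^2-V''(\Phi)g^2\big)+a\zeta\,V'''(\Phi)g^2\Big)+R .
\end{equation}

Now $a\chi_x=m+ym'=m+O(\eta)$, and
\[
a\zeta=m\,(aZ-x\Phi_x)-(1-m)\,aY=\alpha m\Phi+O(\eta\omega^\alpha).
\]
The first term was evaluated by Lemma \ref{l:profile}(iii). For the second we used $a|Y|\lesssim(a\omega)^{-\beta-1}\omega^\alpha$, and $a\omega\ge1/(2\eta)$ wherever $m\ne1$. The constants in these two $O(\eta)$ terms do not depend on $\eta$. On $\Omega$, $V=\frac12\Phi^{2n}+O(\Phi^{2n+2})$ gives $\alpha\Phi V'''=2V''+o(\omega^2)$. The potential terms in \eqref{eq:form} thus combine to $\frac12m(-1+2)V''g^2$, and the right-hand side is $\int m\mathcal E+R$.
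\end{pf}

\subsection{Motion of the pair}

We can now prove Theorem \ref{t:main}. Let $\rho=\max(D,0)/\ve^2$, and fix $\eta$ small in terms of $\kappa$. While the solution is admissible, Lemmas \ref{l:energy} and \ref{l:force} give
\begin{gather}
r^2+|D|\lesssim\ve^2(\rho+u^2),\qquad\rho\lesssim r^2/\ve^2+u^2,\qquad|\dot A-v|\lesssim u\ve(\rho^{1/2}+u),\label{eq:r}\\
-\tfrac\kappa3\rho-Cu^2\le A^{\beta+1}(\dot P-F)\le\left(1+\tfrac\kappa3\right)\rho+Cu^2 .\label{eq:pressure}
\end{gather}
Hence \eqref{eq:newton} and \eqref{eq:meaning} hold with $\rho+u^2$ in place of $\mu$. For the last estimate in \eqref{eq:meaning}, note that its left-hand side is $O(r+v^2+\Delta+A^{-2\alpha})$, and that $\Delta\lesssim A^{-\alpha}(\rho+u^2)^{1/2}$. It remains to bound $\rho$ and $u$. Admissibility is an open condition. By \eqref{eq:Delta} and \eqref{eq:r}, it persists as long as $\rho+u^2$ stays below a small constant determined by $\delta$.

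\emph{Initial time.} The computation \eqref{eq:Delta}, applied to $\Psi_0$, shows that $A(0)-A_0=O(\lambda A_0^{-\alpha})$. By \eqref{eq:Psi}, $\|\Psi_0'\|^2=\gamma_0M+O(\ve^2)$, so $P(0)=M\gamma_0v_0+O(\lambda\ve+|v_0|\ve^2)$. Thus $v(0)-v_0=O((\lambda+u)\ve)$. By \eqref{eq:Psi} again, $B$ exists, $B-A_0=O((\lambda+u)\ve)$ and $r\lesssim(\lambda+u)\ve$. For small $c$ the initial state is therefore admissible, with $\rho(0)\lesssim\mu(0)$.

\emph{Three stages.} By \eqref{eq:pressure}, $\sigma\dot v\simeq\ve^2/A$. There is therefore a constant $b>0$ such that
\[
\sigma\frac d{dt}\frac v\ve=\sigma\Big(\frac{\dot v}\ve+\frac{\beta v\dot A}{2\ve A}\Big)\gtrsim\frac\ve A\qquad\text{whenever }|v|\le b\ve .
\]
So the times with $|v|\le b\ve$ form a single interval, the \emph{slow stage}, and $\int u\,dt/A\lesssim1$ over it. During this stage $A$ and $u$ change by bounded factors. Outside it, $|v|\simeq u$ and $\dot A=v(1+o(1))$. For small $c$ we have $v(0)\le b\ve$.

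Conservation of energy gives $\dot D=-v(\dot P-F)+F(\dot A-v)$. Where $D>0$,
\[
A\dot\rho=-vA^{\beta+1}(\dot P-F)+\beta v\rho+O(|\dot A-v|).
\]
By \eqref{eq:r}, the last term is $O(u^2\rho^{1/2}+u^3)$. Outside the slow stage it is thus at most $\frac\kappa3|v|\rho+Cu^3$. Using \eqref{eq:pressure} and $\beta-1=2\alpha$, we obtain for almost every $t$
\begin{equation}\label{eq:rho}
A\dot\rho\le
\begin{cases}
|v|\,(-\alpha\rho+Cu^2),&v<-b\ve\quad\text{(incoming stage)},\\
Cu\,(\rho+u^2),&|v|\le b\ve\quad\text{(slow stage)},\\
\dot A\,\big((\beta+\kappa)\rho+Cu^2\big),&v>b\ve\quad\text{(outgoing stage)}.
\end{cases}
\end{equation}
In the incoming stage, $\rho$ decreases whenever it exceeds $Cu^2/\alpha$. In the slow stage, Gronwall's inequality applies. So before any outgoing stage,
\begin{equation}\label{eq:rhobound}
\rho(t)\lesssim\rho(0)+\sup_{t'\le t}u(t')^2 .
\end{equation}

\emph{Kink--antikink.} The slow stage, if present, is followed by the incoming stage, in which $|v|$ and $\ve$ both increase. Hence $A\lesssim A_0$, and \eqref{eq:rhobound} gives $\rho\lesssim\mu$. From $M\gamma=E-U-D$ we get $u^2\lesssim v_0^2+A^{-\beta}$. For small $c$, the solution therefore stays admissible while $A\ge1/c$. This lasts a finite time, since $P$ is bounded and $\dot P$ is below a negative constant. Part (a) follows.

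\emph{Kink--kink.} Now $U\simeq\ve^2$ and $D=o(\ve^2)$, so $u^2\simeq E-M\simeq v_\infty^2$ throughout. The stages occur in the order incoming, slow, outgoing, and the first may be absent. In the first two, $\rho\lesssim\mu(0)$ by \eqref{eq:rhobound}. They last a finite time, since $A$ is bounded and $\dot P$ exceeds a positive constant. The time $t_c$ lies in the slow stage, so $\ve(t_c)\simeq v_\infty$. In the outgoing stage $\dot A\simeq v_\infty$, and \eqref{eq:rho} integrates to
\[
\rho\lesssim\mu(0)\,(A/A(t_c))^{\beta+\kappa}.
\]
The solution stays admissible until $\mu(0)(A/A(t_c))^{\beta+\kappa}$ reaches a small constant independent of $c$. At that time $t_1$,
\[
\ve_1^2:=\ve(t_1)^2\lesssim v_\infty^2\,\mu(0)^{\beta/(\beta+\kappa)}\le v_\infty^2\,\mu(0)^{1-\kappa}.
\]
Let $P_\infty=M\gamma_\infty v_\infty$. At $t_1$ we have $E-M\gamma=O(\ve_1^2)$ and $P-\Pi=O(\ve_1^2)$, so $v_\infty(P_\infty-\Pi)\lesssim\ve_1^2$.

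For later times we use two exact facts. The first is that $\Pi$ is nondecreasing, since $\dot\Pi=\frac12\vp_x(t,0)^2$ for smooth odd solutions. The second is the boosted Bogomolny identity
\[
\tfrac12\|\vp_t+v_\infty\vp_x\|^2+\tfrac12\|\vp_x/\gamma_\infty-W'(\vp)\|^2=E-v_\infty\Pi-M/\gamma_\infty=v_\infty(P_\infty-\Pi).
\]
Together they show that both sides are $O(\ve_1^2)$ for all $t\ge t_1$. Finally, $\|\vp_t\|^2\le2(E-M)$ gives
\[
|M\gamma_\infty\dot A-\Pi|=\Big|\int\vp_t\big(\vp_x-\gamma_\infty W'(\vp)\big)\Big|\lesssim v_\infty\ve_1 .
\]
Thus $v_\infty|\dot A-v_\infty|\lesssim\ve_1^2+v_\infty^4$. As $v_\infty^2\lesssim\mu(0)$, this proves \eqref{eq:elastic} and Theorem \ref{t:main}.

\subsection{The force beyond leading order}

Subleading terms of a force have a meaning only if the position of the kink is sharply defined \cite{manton}. By \eqref{eq:meaning}, $A$ locates the core to within $O(\mu+A^{-2\alpha})$, and such a shift changes $F$ by a relative amount $O(\mu)$. For well-prepared pairs with $v^2\lesssim A^{-\beta}$, every term of $F$ of relative size larger than $A^{-\beta}$ is therefore a property of the true solution. This covers a kink and an antikink released from rest, and two kinks near their turning point. The following expansion contains all such terms.

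\begin{theorem}\label{t:exp}
Write $F(A)=\sigma s^{2n}/2$. Then
\begin{equation}\label{eq:exp}
A=\sum_{\substack{0\le2k\le n\\2k\ne n-1}}c_kJ_k\,s^{2k+1-n}+c_{(n-1)/2}\ln\frac{2^{1/n}}s+C_n+O(s^2),
\end{equation}
where the logarithm is present only for odd $n$. With $b_k=(2k+1)/(2n)$,
\[
c_k=\frac{\Gamma(k+2b_k)}{k!\,\Gamma(2b_k)},\qquad
J_k=\frac{\Gamma(b_k)\Gamma(\frac12-b_k)}{2n\sqrt\pi}\times\begin{cases}1,&\sigma=+1,\\ \sin\pi b_k,&\sigma=-1.\end{cases}
\]
The number $C_n$ is the constant term in the expansion of $\int_\vp^1w/W'$ in powers of $\nu$ and $\ln\nu$ as $\vp\to0$, where $\nu^n=W'(\vp)/\sqrt{w(\vp)}$. In particular, $C_2=\ln2-\frac74$, $C_3=-\frac{11}6$ and $C_4=\ln2-\frac{31}{12}$.
\end{theorem}

\begin{pf}
We have $G=w\,(\nu^{2n}+\sigma s^{2n})$ and $\nu=\vp(1-\vp^2)^{1/n}(1+O(\vp^{n+1}))$. By Lagrange inversion,
\[
j(\nu):=\sqrt w\,\frac{d\vp}{d\nu}=\sum_{2k\le n}c_k\nu^{2k}+O(\nu^{n+1}),
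\]
since $c_k$ is the coefficient of $\vp^{2k}$ in $(1-\vp^2)^{-(2k+1)/n}$. Fix a small $\nu_1$. The part of \eqref{eq:quad} beyond $\vp(\nu_1)$ is $\int_{\vp(\nu_1)}^1w/W'+O(p)$. The rest is $\int_0^{\nu_1}jT_s\,d\nu$, where $T_s=(\nu^{2n}+\sigma s^{2n})^{-1/2}$ if the bracket is positive and $T_s=0$ otherwise.

By scaling, $\int_0^\infty\nu^{n+1}|T_s-\nu^{-n}|\,d\nu=O(s^2)$. In the remainder of $j$ we may thus replace $T_s$ by $\nu^{-n}$. For the monomials, up to $O(s^{2n})$,
\[
\int_0^{\nu_1}\nu^{2k}T_s\,d\nu=\begin{cases}J_ks^{2k+1-n}+\nu_1^{2k+1-n}/(2k+1-n),&2k\ne n-1,\\ \ln(2^{1/n}/s)+\ln\nu_1,&2k=n-1.\end{cases}
\]
Here $J_k=\int_0^\infty\nu^{2k}T_1\,d\nu$ is a beta integral if $2k<n-1$. If $2k=n$, it is the analytic continuation $\int_0^\infty(\nu^nT_1-1)\,d\nu$. The terms containing $\nu_1$ add up to $C_n$. The stated values follow by integrating
\[
\frac w{W'}=\sum_{0\le2k<n}\vp^{2k-n}-\frac{n+1}2\,\vp+\frac{1+(-1)^n}{2(1+\vp)}
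\]
and substituting $\vp=\nu+\nu^3/n+\cdots$.
\end{pf}

The term $k=0$ is the known force \cite{manton,prl}. For the $\vp^8$ model, put $\bar A=A-C_2$; this is the position used in \cite{source,manton}. Here $c_1=\frac32$, and $J_0J_1$ equals $-\pi/4$ for $\sigma=-1$ and $-\pi/2$ for $\sigma=+1$. Inverting \eqref{eq:exp} gives
\begin{align}
F_{\rm kink\mbox{-}antikink}&=-\frac{\Gamma(1/4)^8}{2048\pi^2\bar A^4}\left(1-\frac{3\pi}{2\bar A^2}+O(\bar A^{-3})\right),\label{eq:KA}\\
F_{\rm kink\mbox{-}kink}&=\frac{\Gamma(1/4)^8}{512\pi^2\bar A^4}\left(1-\frac{3\pi}{\bar A^2}+O(\bar A^{-3})\right).\label{eq:KK}
\end{align}
The potential of \cite{source} is twice ours, so there $\bar A=\sqrt2\,\xi$ and forces are doubled. The repulsion $4/\xi^4$ estimated in that paper becomes an attraction of about $0.7386\,\xi^{-4}[1-3\pi/(4\xi^2)]$.

For two well-prepared incoming kinks, \eqref{eq:newton} gives $U(A(t_c))=\frac1{15}v_\infty^2(1+O(v_\infty^2))$. By \eqref{eq:KK}, they turn round at
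\[
\bar A(t_c)=L-\frac{3\pi}{5L}+O(L^{-2}),\qquad L^3=\frac{5\,\Gamma(1/4)^8}{512\pi^2v_\infty^2},
\]
of which the first term was predicted in \cite{manton}.

The corrections are much larger in the higher models. For $\vp^{10}$,
\[
F=\frac{\sigma J_0^3}{2A^3}\left(1+\frac{3\ln(A/J_0)+2\ln2-11}{2A}+O\Big(\frac{\ln^2A}{A^2}\Big)\right).
\]
For $n\ge4$ the first correction has relative order $A^{-2/(n-1)}$. In neither case can it be removed by a constant shift of $A$.

These formulas can be compared with published numerical work. D'Ornellas \cite{dorn} computed accelerating $\vp^8$ profiles and fitted the attraction as a function of the point $X$ where $\vp=1/\sqrt2$. His fit begins $|F|X^4=1.477-3.1/X-2.9/X^2$. With $\bar A=X+\sqrt2-\ln(1+\sqrt2)$, equation \eqref{eq:KA} gives $1.477-3.15/X-2.77/X^2$. Without the new term, the last coefficient would be $+4.19$.

At half-separation $50$, the simulations of \cite{prl} exceed the leading-order force by $10\%$ (kink--kink) and $13\%$ (kink--antikink) for $n=3$, and by $15\%$ and $23\%$ for $n=4$. Take as position the integration constant of the implicit kink solution, which is $A+\frac32$ for $n=3$ and $A-C_4$ for $n=4$. Then \eqref{eq:exp} gives about $11\%$, $13\%$, $17\%$ and $23\%$. This second comparison is only indicative, because it depends on the position convention and the initial data of \cite{prl}.

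Finally, the term $\lambda^2$ in Theorem \ref{t:main} cannot be dropped. Take $\vp(0)=\Phi$, with $\vp_t(0)$ of norm $\lambda\ve$, orthogonal to $Z$ and supported where $m=1$. Then \eqref{eq:Pdot} gives $\dot P=F+\lambda^2\ve^2/(2a)+O(\ve^4/a)$. The sum ansatz of \cite{source} lays a $1/x$ tail over a massive vacuum. Its distance from $\Phi$ is thus at least of order $A^{-1/2}$, far beyond the $cA^{-3/2}$ allowed by \eqref{eq:data}, in agreement with the findings of \cite{long}.

\section{Conclusion}

For every $\vp^{2n+4}$ model with $n\ge2$, we have derived the long-range force law from the field equation, with an error bound that is uniform in the initial separation. The law follows a kink and an antikink down to a fixed distance. It follows two kinks through their collision, after which they separate for all time with almost the elastic speed.

The bound also determines terms beyond the known leading order. The first of them has relative size $\bar A^{-2}$ in the $\vp^8$ model, $A^{-1}\ln A$ in the $\vp^{10}$ model, and $A^{-2/(n-1)}$ in the higher models.

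Our results concern symmetric pairs at low speed, and do not cover the kink--antikink collision itself. Removing the symmetry, and finding how the force depends on velocity at order $v^2$, remain open.

\end{document}
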